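\documentclass[aps,prd,onecolumn]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Realizable abelian symmetries in multi-Higgs-doublet models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study which groups of phase rotations can be the full family symmetry
of a scalar potential with $N$ Higgs doublets. Ivanov, Keus, and Vdovin
conjectured that every abelian group of order at most $2^{N-1}$ can.
We prove that this holds for $N\le5$ and fails for every $N\ge6$.
In particular, $\Z_3^k$ needs exactly $2k+1$ doublets, and imposing it on
fewer produces accidental continuous symmetries. We also give a
construction that needs fewer doublets than the known one, and show that
the fraction of groups obeying the conjecture tends to one as $N$ grows.
For six and seven doublets we determine all realizable groups,
discrete and continuous.
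\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Nothing in the Standard Model fixes the number of Higgs doublets.
A model with $N$ of them (NHDM) has of order $N^4$ scalar couplings,
and is usually made predictive by a Higgs Family (HF) symmetry, that is,
by invariance under some unitary transformations among the doublets.
Since the potential is only quartic, it may turn out to be more symmetric
than intended. If the accidental symmetry is continuous, its spontaneous
breaking leaves massless scalars.

Two questions follow. First, which groups are \textit{realizable} with $N$
doublets, in the sense that some potential has that symmetry and no more?
Second, how much continuous symmetry is forced when one imposes a group
that is too large? This article deals with both questions for groups of
phase rotations.

Ferreira and Silva \cite{FS} classified the symmetries with one generator
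for $N=2$ and $N=3$, exhibited the accidental $U(1)$ factors, and built
basis invariants that identify each class. Ivanov, Keus, and Vdovin
\cite{IKV} treated general $N$ by means of Smith normal forms; see also
Refs.~\cite{PRS,IN}. They proved that a finite realizable group of phase
rotations obeys $|G|\le2^{N-1}$, and that
$\Z_{d_1}\times\dots\times\Z_{d_k}$ is realizable whenever
\begin{equation}
\sum_{i=1}^k\lceil\log_2d_i\rceil\le N-1 .
\label{product}
\end{equation}
They conjectured that the condition $|G|\le2^{N-1}$ is sufficient by itself
(Conjecture~6 of Ref.~\cite{IKV}, restated in Ref.~\cite{IKV2}).
Later work classified the nonabelian finite groups for $N=3$ \cite{IV},
showed how to recognize them in any basis \cite{VI}, and began the
classification for $N=4$ \cite{SI}. The bound on the order remains the
criterion quoted for general $N$ \cite{VK}, and to our knowledge the
conjecture has stayed open.

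We settle it here. It is true for $N\le5$ and false for every $N\ge6$.
We find two obstructions that the order of the group does not detect,
Eqs.~(\ref{rank}) and (\ref{gap}). We also find a sufficient condition,
Eq.~(\ref{sufficient}), which improves on Eq.~(\ref{product}) by an
unbounded number of doublets and implies that the conjecture holds for
almost all groups. For $N\le7$ we obtain the complete answer, shown in
Table~\ref{tab:list}.

Section~\ref{sec:setup} translates the problem into one about integer
vectors and graphs. The obstructions are derived in
section~\ref{sec:obstructions} and the construction in
section~\ref{sec:construction}. Section~\ref{sec:seven} covers models with
up to seven doublets, and section~\ref{sec:conclusions} contains our
conclusions. Appendix~\ref{app:small} excludes the groups of order 25, 27,
and 54 that appear in Table~\ref{tab:list}. None of the proofs relies on a
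computer.

\section{\label{sec:setup}Phase rotations in the NHDM}

\subsection{The potential and its charge group}

In the notation of Ref.~\cite{FS}, the potential is
\begin{equation}
V_H=Y_{ij}(\Phi_i^\dagger\Phi_j)
+Z_{ij,kl}(\Phi_i^\dagger\Phi_j)(\Phi_k^\dagger\Phi_l).
\end{equation}
An overall phase acts trivially, so the HF-symmetries of $V_H$ form a
subgroup of $PSU(N)$. As in the conjecture, we call a group realizable with
$N$ doublets if it is isomorphic to the full HF-symmetry group of a
potential whose symmetries are all diagonal in some basis. Abelian
subgroups of $PSU(N)$ that cannot be diagonalized are discussed in
section~\ref{subsec:nondiag}. We do not consider CP symmetries or Yukawa
couplings. Throughout,
\begin{equation}
n=N-1 .
\end{equation}

Let $e_1,\dots,e_N$ be the unit vectors of $\Z^N$, and let $\Lambda\cong\Z^n$
be the lattice of integer vectors whose entries sum to zero. We call
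$e_j-e_i$ a \textit{root}, allowing $i=j$, and we call a sum of two roots
a \textit{row}. Under $\Phi_j\to e^{i\theta_j}\Phi_j$, each monomial of
$V_H$ is multiplied by $e^{ir\cdot\theta}$ for some row $r$. If $R$ is the
set of rows of the monomials present, we define the \textit{charge group}
\begin{equation}
Q=\Lambda/\langle R\rangle\cong\Z^f\times G,
\end{equation}
with $G$ finite. It is generated by the charges $q_j=[e_j-e_1]$. These
satisfy $q_1=0$ and one relation $q_i+q_k=q_j+q_l$ for each monomial
$(\Phi_i^\dagger\Phi_j)(\Phi_k^\dagger\Phi_l)$. The diagonal symmetries are
the characters of $Q$, and they form the group $U(1)^f\times G$.

Conversely, given any set $R$ of rows, choose a quartic monomial $O_r$ for
each $r\in R$ and take
\begin{equation}
V_H=\sum_i\mu_i\,\Phi_i^\dagger\Phi_i
+\lambda\Big(\sum_i\Phi_i^\dagger\Phi_i\Big)^2
+\sum_{r\in R}\big(O_r+O_r^\dagger\big),
\label{potential}
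\end{equation}
with distinct $\mu_i$. This is bounded from below for large $\lambda$.
Every HF-symmetry commutes with $Y$ and is therefore diagonal.
So the realizable groups are exactly the character groups of the possible
$Q$ \cite{IKV}. In a basis where a nondegenerate $Y$ is not diagonal,
$R$ may be read off from the nonzero invariants
$I^{\alpha\beta,\gamma\delta}$ of Ref.~\cite{FS}.

\subsection{\label{subsec:graphs}Rows as pairs of edges}

We regard the doublets as vertices and the roots as oriented edges, the
zero root being a loop. To \textit{contract} an edge is to identify its
ends. This turns rows into rows.

A \textit{system} is a list of $n$ rows $r_i=a_i+b_i$, where $a_i$ and $b_i$
are roots. Let $\Delta$ be its determinant in a basis of $\Lambda$.
If $\Delta\ne0$, the charge group of the system has order $|\Delta|$.
Linearity in each row expresses $\Delta$ as a sum over the $2^n$
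\textit{selections} of one root from each row:
\begin{equation}
\Delta=\sum_{u_i\in\{a_i,b_i\}}\det(u_1,\dots,u_n).
\label{expansion}
\end{equation}
A term is $\pm1$ if the selected edges form a spanning tree, and it
vanishes if they contain a cycle. Hence $|\Delta|\le2^n$.

If $Q=G$ is finite, then $R$ contains $n$ independent rows. The charge
group of that system maps onto $G$, so $|G|$ divides $\Delta$. This recovers
the bound $|G|\le2^n$ of Ref.~\cite{IKV}. It also shows that a realizable
group with $|G|>2^{n-1}$ is itself the charge group of a system.
The determinant bound is a case of Schinzel's inequality \cite{Schinzel},
and the corresponding threshold for groups of prime order was found in
additive combinatorics by Lev \cite{Lev}.

\subsection{\label{subsec:products}Products and continuous factors}

If two potentials share exactly one doublet, the charge group of their sum
is the product of their charge groups, and their values of $n$ add.
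Equation~(\ref{product}) follows from this and from the realization of
$\Z_d$ with $n=\lceil\log_2d\rceil$ \cite{IKV}. Similarly, an extra doublet
leaves $Q$ unchanged if it is attached by one root, and adds a factor $\Z$
if it appears in no row. Two consequences will be used often. A group of
order $2^t$ is realizable with $n=t$, and a group whose odd part is cyclic
obeys the conjecture.

Now suppose that $Q=\Z^f\times G$. Choose $f$ roots which, together with
$R$, span $\Lambda$ over the rationals. Their images in $Q$ generate a free
group of rank $f$, which meets $G$ trivially. Contracting them gives a
model with $N-f$ doublets whose charge group is finite and contains $G$.
Therefore $|G|\le2^{n-f}$. Moreover, if $|G|>2^{n-f-1}$, then $G$ itself is
realizable with $N-f$ doublets.

\section{\label{sec:obstructions}Obstructions in the NHDM}

\subsection{\label{subsec:rank}Accidental continuous symmetries}

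Let $Q=\Z^f\times G$, and let $\kappa$ be the number of cyclic factors of
$G$ whose order is a nontrivial power of 3. Then $Q/3Q$ has dimension
$f+\kappa$, so the rows in $R$ have rank
\begin{equation}
\rho=n-f-\kappa
\end{equation}
modulo 3. Choose $\rho$ rows that span all the others modulo 3, and draw
the two edges of each. The resulting graph has $N$ vertices and $2\rho$
edges, so it has at least $N-2\rho$ connected components.

Let $u$ be the vector equal to 1 on one component and to 0 elsewhere.
The chosen rows satisfy $r\cdot u=0$. Hence $r\cdot u\equiv0\pmod3$ for
\textit{every} $r\in R$. But a row is a sum of two roots, so
$|r\cdot u|\le2$, and we must have $r\cdot u=0$ exactly.
Thus $V_H$ is invariant under an arbitrary common phase rotation of the
doublets in any one component. Discounting the overall phase, we get
$f\ge N-2\rho-1$. Substituting for $\rho$, we conclude that
\textit{every potential obeys}
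\begin{equation}
N\ge f+2\kappa+1 .
\label{rank}
\end{equation}
This is optimal for all $f$ and $\kappa$, because
section~\ref{subsec:products} realizes $U(1)^f\times\Z_3^\kappa$ with
$f+2\kappa+1$ doublets.

If we impose a diagonal $\Z_3^k$, then $f+\kappa\ge k$, and
Eq.~(\ref{rank}) gives
\begin{equation}
f\ge2k+1-N .
\label{goldstone}
\end{equation}
The proof identifies these accidental symmetries as independent phase
rotations of blocks of doublets. A neutral vacuum with expectation values
in two different blocks has a massless scalar.

In particular, \textit{$\Z_3^k$ is realizable if and only if $N\ge2k+1$}.
Take $k=\lceil N/2\rceil$, so that $\Z_3^k$ is not realizable.
The inequality $3^k\le2^{N-1}$ holds for $N=6$ and $N=9$, and it is
preserved under $N\to N+2$. This disproves the conjecture for $N=6$ and for
all $N\ge8$.

\subsection{Groups close to the maximal order}

The second obstruction applies to any odd prime $p$. Suppose that a finite
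realizable group $G$ contains $\Z_p\times\Z_p$, and choose a system of $n$
independent rows from $R$. Its rank modulo $p$ is at most $n-2$.
There is therefore a two-dimensional space of dependencies
$\sum_i\lambda_ir_i\equiv0\pmod p$.

This space contains $p+1$ lines, and each coordinate $\lambda_i$ vanishes
on at least one of them. So some nonzero dependency omits at least
$j=\lceil n/(p+1)\rceil$ rows. Expand $\Delta$ in $j$ omitted rows only.
Each of the $2^j$ resulting determinants retains the dependency and is a
multiple of $p$. Each is at most $2^{n-j}$ in magnitude, by
Eq.~(\ref{expansion}), and equality is impossible because $p$ is odd.
Hence $|\Delta|\le2^j(2^{n-j}-1)$. We have shown that \textit{a finite
realizable group containing $\Z_p\times\Z_p$ obeys}
\begin{equation}
|G|\le2^n-2^{\lceil n/(p+1)\rceil}.
\label{gap}
\end{equation}

For $N=7$ and $p=3$ the bound is 60. This excludes $\Z_3\times\Z_{21}$, of
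order 63, and disproves the conjecture for the one remaining value
$N\ge6$. For general $N$, Eq.~(\ref{gap}) excludes about $2^{n/4}/9$ of the
groups $\Z_3\times\Z_{3m}$. So there are exponentially many
counterexamples, even among groups with two generators.

\subsection{\label{subsec:nondiag}Nondiagonal realizations}

Matrices that commute in $PSU(N)$ need only commute up to a phase, and one
might hope to evade Eq.~(\ref{rank}) in this way. Let $\Z_3^k\subset PSU(N)$
leave $V_H$ invariant. The commutator phases define an alternating bilinear
form on $\Z_3^k$. Let $2s$ be its rank and $K\cong\Z_3^j$ its kernel, so
that $k=j+2s$.

The matrices representing $K$ commute with all those representing
$\Z_3^k$. Each of their common eigenspaces carries $s$ mutually commuting
pairs of matrices with $AB=e^{2\pi i/3}BA$, so its dimension is a multiple
of $3^s$. Diagonalize $K$ and merge the doublets of each eigenspace into one
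vertex. The merged rows are invariant under a diagonal $\Z_3^j$, and any
continuous symmetry they have is also one of $V_H$. If $V_H$ has none, then
Eq.~(\ref{goldstone}) requires at least $2j+1$ eigenspaces, and
\begin{equation}
N\ge3^s(2j+1).
\end{equation}
The right-hand side is at least $2j+4s+1=2k+1$, except when $s=1$ and
$j=0$. Therefore, \textit{for $k\ge3$ and $N\le2k$, any potential whose
HF-symmetry group contains $\Z_3^k$ has a continuous symmetry.}
The full group need not be abelian.

For $N=7$, a commutator phase is a seventh root of unity, as one sees by
taking determinants. An abelian subgroup of $PSU(7)$ of order 54 can
therefore be diagonalized, and Table~\ref{tab:list} excludes two groups of
this order. The conjecture thus fails for every $N\ge6$ even if nondiagonal
realizations are admitted.

\section{\label{sec:construction}Realizable groups in the NHDM}

\subsection{A building block}

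Take vertices $x,y_1,y_2,y_3$, not necessarily distinct, and nonnegative
integers with $w_1+w_2+w_3=2^\ell$, where $\ell\ge1$ and the $w_i$ are not
all even. We claim that $\ell-1$ auxiliary doublets and $\ell$ rows suffice
to impose
\begin{equation}
2^\ell q_x=w_1q_{y_1}+w_2q_{y_2}+w_3q_{y_3},
\label{block}
\end{equation}
with no other effect on the charge group. The halving procedure below comes
from conic optimization \cite{MVYK,Wang}. What we need in addition is that
it works over the integers and creates no extra factors of even order.

For $\ell=1$, Eq.~(\ref{block}) is itself a row. For $\ell>1$, exactly two
weights are odd, say $w_1\le w_2$. Introduce a doublet $z$ and impose
$A=B=0$, where
\begin{eqnarray}
A&=&2q_z-q_{y_1}-q_{y_2},
\nonumber\\
B&=&2^{\ell-1}q_x-w_1q_z-\tfrac12(w_2-w_1)\,q_{y_2}-\tfrac12w_3\,q_{y_3}.
\end{eqnarray}
Here $A$ is a row. The weights in $B$ sum to $2^{\ell-1}$ and $w_1$ is odd,
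so $B=0$ can be imposed by induction. The change from $(B,A)$ to
\begin{equation}
2B+w_1A,\qquad B+\tfrac12(w_1+1)A
\end{equation}
has determinant 1. The first combination gives Eq.~(\ref{block}).
The second contains $q_z$ with coefficient 1, and so merely eliminates
$q_z$. This proves the claim.

Now put the weights $(2^\ell-D,\,W,\,D-W)$ on the vertices $(x,y,1)$, and
recall that $q_1=0$. For odd $D$ and $0\le W\le D\le2^\ell$, we obtain the
relation
\begin{equation}
D\,q_x=W\,q_y
\label{DW}
\end{equation}
at a cost of $\ell$ doublets, including $x$.

\subsection{Groups with a long cyclic factor}

Equation~(\ref{product}) may waste almost one doublet on each cyclic factor.
We avoid this by letting each small factor carry part of a large one. Write
\begin{equation}
G=T\times H\times\Z_m,\qquad H=\Z_{d_1}\times\dots\times\Z_{d_k},
\end{equation}
where $|T|$ is a power of 2, $k\ge1$, and the $d_i$ are odd with least common
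multiple $E$. We will show that \textit{$G$ is realizable if, for some
$0<\epsilon<1$,}
\begin{equation}
|G|\le(1-\epsilon)\,2^{N-1}
\qquad\textit{and}\qquad
m\ge2E\left(\frac{4(k+1)}{\epsilon}\right)^{2k}.
\label{sufficient}
\end{equation}

Since $T$ costs exactly $\log_2|T|$ doublets, we may take it to be trivial.
Set $\eta=\epsilon/(k+1)$. Let $\ell_i$ be the least integer with
$2^{\ell_i}\ge2d_i/\eta$, and let $s_i$ be the largest odd integer with
$d_is_i\le2^{\ell_i}$. Then
\begin{equation}
d_is_i>(1-\eta)\,2^{\ell_i},\qquad
s\equiv s_1\cdots s_k<(4/\eta)^k .
\end{equation}
Let $D$ be the least odd multiple of $E$ with $Ds\ge m$, and put $W=Ds-m$.
Then $0\le W<2Es$. The lower bound on $m$ gives both $D\ge m/s>2Es>W$ and
$W<\eta m$.

We may therefore use Eq.~(\ref{DW}) to impose, on the charges
$x_1,\dots,x_{k+1}$ of $k+1$ doublets other than $\Phi_1$, the relations
\begin{equation}
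d_is_i\,x_i=d_i\,x_{i+1}\quad(i=1,\dots,k),
\qquad
D\,x_{k+1}=W\,x_1 .
\end{equation}
Change generators to $x_1$ and $t_i=x_{i+1}-s_ix_i$. The first $k$ relations
become $d_it_i=0$. The difference $x_{k+1}-sx_1$ is a combination of the
$t_i$, and so it is annihilated by $D$. The last relation thus becomes
$(Ds-W)x_1=mx_1=0$. The charge group is exactly $H\times\Z_m$.

Besides $\Phi_1$, we have used $\sum_i\ell_i+\lceil\log_2D\rceil$ doublets.
This is at most $n$, because
\begin{equation}
D\,2^{\sum_i\ell_i}<\frac{(m+W)\,|H|}{(1-\eta)^k}
<\frac{|G|}{(1-\eta)^{k+1}}\le\frac{|G|}{1-\epsilon}\le2^n ,
\end{equation}
which completes the proof.

As an example, for fixed $k$ and large $t$ the group
$\Z_3^k\times\Z_{2^t}$ is realizable with $n=t+\lceil k\log_23\rceil$.
This is the least value that its order allows, whereas Eq.~(\ref{product})
asks for $n=t+2k$. Neither condition in Eq.~(\ref{sufficient}) can simply be
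dropped. The groups $\Z_3^k$ show that a small order is not enough, and
Eq.~(\ref{gap}) shows that a large $m$ is not enough when only
$|G|\le2^{N-1}$ is assumed.

\subsection{How much of the conjecture survives}

Every finite abelian group can be written as $G=F\times\Z_m$, where the
exponent $E_F$ of $F$ divides $m$. For a given $F$, at most
$2^n/(|F|E_F)$ such groups have order up to $2^n$. The sum
$C=\sum_F1/(|F|E_F)$ over all finite abelian groups converges. Indeed, if
$P(j)$ is the number of partitions of $j$, then
\begin{equation}
C\le\prod_p\Big(1+\sum_{j\ge1}P(j)\,p^{-j-1}\Big)
=\prod_p\big(1+O(p^{-2})\big).
\end{equation}

Given $\epsilon$, choose finitely many $F$ such that the others contribute
less than $\epsilon$ to $C$. For each chosen $F$, Eq.~(\ref{sufficient})
applies unless $m$ is below a bound independent of $n$, or
$|G|>(1-\epsilon)2^n$. (If $|F|$ is a power of 2, there are no exceptions.)
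So at most $(1+C)\,\epsilon\,2^n+O(1)$ groups of order up to $2^n$ fail to
be realizable. There are at least $2^n$ groups in all, and $\epsilon$ is
arbitrary. Hence \textit{the fraction of the abelian groups of order at most
$2^{N-1}$ that are realizable tends to one as $N\to\infty$.}

We may also ask for the least order $g_N$ of an abelian group that is not
realizable. The conjecture would give $g_N=2^{N-1}+1$. Now,
$\lceil\log_2d\rceil\le2\log_3d$ for all $d\ge2$ except $d=5$. This is checked
directly for $d\le16$, and for larger $d$ it follows from
$1+\log_2d\le2\log_3d$. Consequently $\lceil\log_2d\rceil\le3\log_5d$ for all
$d\ge2$, and Eq.~(\ref{product}) holds whenever $|G|<5^{N/3}$.
Together with section~\ref{subsec:rank}, this gives
\begin{equation}
5^{N/3}\le g_N\le3^{\lceil N/2\rceil}.
\label{threshold}
\end{equation}
The growth rate of $g_N$ thus lies between $5^{1/3}\approx1.710$ and
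$\sqrt3\approx1.732$, instead of being 2. If $G$ has no direct factor
$\Z_5$, the same argument shows that $|G|<3^{N/2}$ suffices. For even $N$
this last condition is exactly optimal, because $\Z_3^{N/2}$ is not
realizable.

\section{\label{sec:seven}Models with up to seven doublets}

For $N\le7$ we need only consider groups of order at most 64, and only
those whose odd part is not cyclic. The possible odd parts are
\begin{equation}
\Z_3^2,\quad\Z_3\times\Z_{15},\quad\Z_7^2,\qquad
\Z_5^2,\quad\Z_3\times\Z_9,\quad\Z_3^3,\quad\Z_3\times\Z_{21}.
\end{equation}
For the first three, Eq.~(\ref{product}) attains $n=\lceil\log_2|G|\rceil$.
For the last four it asks for one doublet more. This proves the conjecture
for $N\le5$, and leaves seven cases:
\begin{eqnarray}
N=6:&&\Z_5^2,\quad\Z_3\times\Z_9,\quad\Z_3^3;
\nonumber\\
N=7:&&\Z_5\times\Z_{10},\quad\Z_3\times\Z_{18},\quad
\Z_3^2\times\Z_6,\quad\Z_3\times\Z_{21}.
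\end{eqnarray}
The last group was excluded by Eq.~(\ref{gap}). Those of order 25, 27, and
54 are excluded in appendix~\ref{app:small}.

The remaining group, $\Z_5\times\Z_{10}$, \textit{is} realizable with seven
doublets. In Eq.~(\ref{potential}), take
\begin{eqnarray}
\sum_rO_r&=&(\Phi_2^\dagger\Phi_1)(\Phi_2^\dagger\Phi_3)
+(\Phi_3^\dagger\Phi_4)(\Phi_3^\dagger\Phi_6)
+(\Phi_4^\dagger\Phi_1)(\Phi_4^\dagger\Phi_5)
\nonumber\\
&&{}+(\Phi_1^\dagger\Phi_6)(\Phi_1^\dagger\Phi_7)
+(\Phi_5^\dagger\Phi_2)(\Phi_5^\dagger\Phi_6)
+(\Phi_7^\dagger\Phi_3)(\Phi_7^\dagger\Phi_5).
\label{fifty}
\end{eqnarray}
With $q_2=x$ and $q_6=y$, the first four terms give $q_3=2x$, $q_4=4x-y$,
$q_5=8x-2y$, and $q_7=-y$. The last two then give $5(3x-y)=0$ and $10x=0$.
Since $x$ and $3x-y$ form a basis, $Q=\Z_{10}\times\Z_5$. The charges of
$\Phi_1,\dots,\Phi_7$ are
\begin{equation}
(0,1,2,1,2,3,7)\bmod10,\qquad(0,0,0,1,2,4,1)\bmod5 .
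\end{equation}
Thus $\Z_5\times\Z_5$ and $\Z_5\times\Z_{10}$ need the same number of
doublets. The latter is the smallest group for which Eq.~(\ref{product}) is
not optimal.

\begin{table}[ht]
\caption{Finite groups of phase rotations for $N\le7$. Every abelian group
up to the maximal order is realizable, apart from those listed.}
\begin{ruledtabular}
\begin{tabular}{ccc}
$N$ & maximal order & groups that are not realizable\\
\hline
$2,3,4,5$ & $2,4,8,16$ & none\\
$6$ & $32$ & $\Z_5\times\Z_5$,\quad $\Z_3\times\Z_9$,\quad
$\Z_3\times\Z_3\times\Z_3$\\
$7$ & $64$ & $\Z_3\times\Z_{18}$,\quad $\Z_3\times\Z_3\times\Z_6$,\quad
$\Z_3\times\Z_{21}$
\end{tabular}
\end{ruledtabular}
\label{tab:list}
\end{table}

Table~\ref{tab:list} collects these results. It also settles the continuous
groups. Each exception exceeds half the maximal order, so by
section~\ref{subsec:products}, \textit{whenever $N-f\le7$, the group
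$U(1)^f\times G$ is realizable with $N$ doublets if and only if $G$ is
realizable with $N-f$ doublets.}

\section{\label{sec:conclusions}Conclusions}

We have shown that the order of an abelian group decides whether it is
realizable only for $N\le5$. For every larger $N$ the conjecture of
Ref.~\cite{IKV} has counterexamples. Their number grows exponentially with
$N$, although they form a vanishing fraction of all groups. We have
classified the realizable groups of phase rotations, finite or not, for up
to seven doublets.

For model building, the most direct consequence is Eq.~(\ref{goldstone}).
Each $\Z_3$ factor costs two doublets, and each doublet that is missing
produces an accidental $U(1)$. Three $\Z_3$ symmetries acting independently
on six doublets already force one.

We have not obtained the full list for $N\ge8$, and a small gap remains in
Eq.~(\ref{threshold}). A proof that $\Z_5^k$ always needs $3k+1$ doublets
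would close it, fixing the growth rate at $5^{1/3}$. We have established
this number only for $k\le2$.

\appendix
\section{\label{app:small}Exclusion of the groups of order 25, 27, and 54}

By section~\ref{subsec:graphs}, it is enough to show that no system with
\begin{equation}
(n,|\Delta|,p)=(5,25,5),\quad(5,27,3),\quad(6,54,3)
\label{cases}
\end{equation}
has a charge group containing $\Z_p\times\Z_p$. We first describe the
systems with determinants 15 and 30. We then show that each case in
Eq.~(\ref{cases}) contracts to one of them, and that undoing the contraction
leads to a contradiction. We write $v$ for the unit vector of a vertex $v$.

\subsection{Preliminaries}

Replacing a row by a nonzero root gives, up to sign, the determinant of the
system in which that row is deleted and that root is contracted.

A cycle of edges is \textit{rainbow} if its edges come from distinct rows.
Loops and pairs of parallel edges count as cycles of length 1 and 2.
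A rainbow cycle of length $\ell$ makes $2^{n-\ell}$ selections vanish.

All systems below have $|\Delta|>2^{n-1}$. No row is then a single root,
since it could be written as that root plus a loop. So a row has four
distinct vertices, or has the form $\pm(2x-s-t)$ with $x,s,t$ distinct, or
is \textit{doubled}, $2(s-t)$. Contracting the edge of a doubled row halves
$|\Delta|$ and preserves the odd part of the charge group.

A \textit{wheel} has a hub $z$, rim vertices $v_1,\dots,v_n$, and rows
\begin{equation}
\pm(2v_i-v_{i+1}-z),
\end{equation}
with indices taken modulo $n$. It has $|\Delta|=2^n-1$.

\subsection{Systems with determinant 15 or 30}

Suppose that $n\ge4$, that no row is doubled, and that the shortest rainbow
cycle has length $n$. Call its edges $a_1,\dots,a_n$, and let $z$ be the one
vertex it misses. If $b_i$ had both ends on the cycle, it would form a
shorter rainbow cycle with the arc that avoids $a_i$. So every $b_i$ is a
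spoke from $z$. No two spokes are parallel, so each rim vertex receives one.
The triangle formed by $a_i$ and the spokes at its ends is not rainbow, so
$b_i$ meets $a_i$. As the spokes are distinct, they all meet their partners
at the same end with respect to an orientation of the rim. The system is
therefore a wheel.

If $n=4$ and $|\Delta|=15$, no row is doubled and exactly one selection
vanishes. \textit{Such a system is a wheel.}

Now let $n=5$ and $|\Delta|=30$. Either two selections vanish and the rest
have the same sign, or none vanishes and exactly one has the opposite sign.
In the latter case, start from that selection and vary two rows, $a+b$ and
$a'+b'$. Writing $[\cdot,\cdot]$ for the determinant as a function of these
two rows, we have the Pl\"ucker identity
\begin{equation}
[a,a']\,[b,b']-[a,b']\,[b,a']=[a,b]\,[a',b'] .
\end{equation}
Its left side would be $\pm2$, while its right side is 0 or $\pm1$.
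So exactly two selections vanish.

Assume first that no row is doubled. The shortest rainbow cycle cannot have
length 3 or less. Nor can it have length 5, which would give $|\Delta|=31$.
So there is a rainbow cycle $a_1,\dots,a_4$, and we call the two other
vertices $y$ and $z$. Contracting either $a_5$ or $b_5$ gives
$|\Delta|=15$, hence a wheel with this cycle as its rim.

Neither $a_5$ nor $b_5$ can then have both ends on the rim, and they are not
both $yz$. Say $a_5=yv_j$. Contracting it shows that $b_i=zv_i$ for $i\ne j$,
$i\le4$, and that $b_j$ is $zv_j$ or $zy$. The edge $b_5$ cannot join $z$ to
the rim, since its contraction would make $y$ the hub. So $b_5$ is $yz$, or
$yv_l$ with $l\ne j$. Either choice rules out $b_j=zy$, which would be
parallel to $b_5$ in the first case and would become parallel to $b_l$ in the
second.

We conclude that \textit{a system with $n=5$ and $|\Delta|=30$ is of one of
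two types:}
\begin{itemize}
\item[(I)] a wheel with four rows, together with a further vertex $y$ and a
row $\pm(2y-s-t)$, where $s$ and $t$ are wheel vertices;
\item[(II)] a system with a doubled row, whose contraction gives a wheel.
\end{itemize}

\subsection{Reduction to a wheel}

Assume that one of the cases in Eq.~(\ref{cases}) occurs, and fix a row
$a+b$. The determinant is a linear function of this row. We may write it as
$r\mapsto r\cdot h$ for an integer function $h$ on the vertices, defined up to
a constant, with the sign chosen so that
\begin{equation}
a\cdot h+b\cdot h=|\Delta|,\qquad
|a\cdot h|,\ |b\cdot h|\le2^{n-1}.
\end{equation}
Every other row annihilates $h$. The rows have rank at most $n-2$ modulo
$p$, so $h$ is constant modulo $p$. Up to exchanging $a$ and $b$, the only
possibilities for $(b\cdot h,\,a\cdot h)$ are
\begin{equation}
(15,10)\ \text{for}\ 25,\qquad
(15,12)\ \text{for}\ 27,\qquad
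(30,24)\ \text{or}\ (27,27)\ \text{for}\ 54 .
\end{equation}

We will exclude 27 independently of 54. In the case 54 we may therefore
assume that no row is doubled, since its contraction would give the case 27.
Let us show that some row then splits as $(30,24)$.

Suppose instead that every row splits as $(27,27)$, however it is written as
a sum of two roots. Since $|Q|=54$, the rows have rank 5 modulo 2. Up to a
constant, they annihilate just one nonconstant function $\chi$ modulo 2.
The function $h$ of each row is annihilated modulo 2 by all six rows and is
not constant modulo 2, so it agrees with $\chi$ up to a constant. It follows
that every edge joins the two classes of $\chi$. Also, any five rows are
independent modulo 2, because completing them by a root gives the odd
determinant 27.

Two rows cannot share an edge, or we would have $|\Delta|\le48$. Each row
supplies at least two edges, and a row with four distinct vertices supplies
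four through its two decompositions. A bipartite graph on seven vertices has
at most 12 edges. Hence the classes have sizes 3 and 4, and each row is
$\pm(2x-s-t)$ with $s$ and $t$ in the same class. Modulo 2 this row is the
pair $\{s,t\}$. Six pairs that are dependent, with any five independent,
form a hexagon. A hexagon does not fit in either class, so the supposition
is false.

In every case, then, there is a row $a+b$ such that contracting $b$ gives a
wheel (for $n=5$) or a system of type I or II (for $n=6$).

Since $Q/pQ$ has dimension at least 2, there is a nonconstant function $c$
with values in $\Z_p$ that is annihilated by all rows and by $b$. We call $c$
the \textit{level}. It is also annihilated by $a$, so \textit{the two ends of
$a$ have the same level}. The function $c$ descends to the contracted system
and is not constant on its wheel. After a shift and a rescaling, the wheel
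rows give
\begin{equation}
c(z)=0,\qquad c(v_i)=2^{i-1}\bmod p .
\label{levels}
\end{equation}

For $p=5$ these five levels are distinct. So $a$ has the same ends as $b$,
and $a\cdot h=\pm15$ instead of 10. This excludes $\Z_5\times\Z_5$.

\subsection{The cases with $p=3$}

For $n=5$ we replace $h$ by $2h$, so that in both remaining cases
$b\cdot h=30$ and $a\cdot h=24$. Let $u$ and $u'$ be the ends of $b$, with
$h(u)=0$ and $h(u')=30$. All values of $h$ are then multiples of 3.
We will show that \textit{no two vertices of equal level have values of $h$
differing by 24}, which is the desired contradiction.

In type I, $u$ and $u'$ might merge into the extra vertex $y$. The wheel rows
then make $h$ constant on the wheel, and the fifth row makes that constant
0, 15, or 30. No difference equals 24.

In type II, the doubled row was not doubled before the contraction. It must
therefore be $\pm(2u''-u-u')$ for a third vertex $u''$, and $h(u'')=15$.

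So in all the cases left, one wheel vertex is replaced by a \textit{cluster}
of vertices of equal level, on which $h$ takes values in $\{0,15,30\}$. Each
occurrence of that wheel vertex in a row stands for some member of the
cluster. In type I only, there is also the vertex $y$, whose value and level
are the averages of those of two other vertices, and the cluster is just
$\{u,u'\}$. By Eq.~(\ref{levels}), the wheel vertices fall into three level
classes: the hub, $\{v_1,v_3\}$, and $\{v_2,v_4\}$.

Suppose first that the cluster replaces a rim vertex, say $v_1$. Put
$t=h(v_2)-h(z)$. The wheel rows give
\begin{equation}
15\alpha=2h(z)+t,\quad
h(v_3)=h(z)+2t,\quad
h(v_4)=h(z)+4t,\quad
15\beta=h(z)+8t,
\end{equation}
with $\alpha\in\{0,\dots,4\}$ and $\beta\in\{0,1,2\}$. Hence
$t=2\beta-\alpha$ and $h(v_3)=15\beta-6t$. As $t$ is a multiple of 3, it is
0 or $\pm3$. If $t=0$, all values of $h$ are multiples of 15. This includes
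$h(y)$, because in type I the other values are then 0 or 30. If $t=\pm3$,
then $\alpha$ is odd, so we are not in type I. Here $(\alpha,\beta)$ is
$(1,2)$ or $(3,0)$, and $h(v_3)$ is 12 or 18. This differs from each cluster
value by at most 18, while $|h(v_4)-h(v_2)|=9$. The difference 24 does not
occur.

Suppose finally that the cluster replaces the hub. The wheel rows give
$2h(v_i)-h(v_{i+1})=15\gamma_i$ with $\gamma_i\in\{0,1,2\}$, so that
\begin{equation}
h(v_i)=8\gamma_i+4\gamma_{i+1}+2\gamma_{i+2}+\gamma_{i+3}.
\end{equation}
It follows that
\begin{equation}
|h(v_i)-h(v_{i+2})|
=|6(\gamma_i-\gamma_{i+2})+3(\gamma_{i+1}-\gamma_{i+3})|\le18 .
\end{equation}
Differences within the cluster are multiples of 15. So a difference of 24 at
equal level must involve $y$, and we are in type I, with
$\gamma_i\in\{0,2\}$.

Divisibility of $h$ by 3 now requires $\gamma_1+\gamma_3=\gamma_2+\gamma_4$.
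If all $\gamma_i$ are equal, all values of $h$ are multiples of 15. Otherwise
we may rotate the rim so that $\gamma=(0,0,2,2)$, and normalize the level as
in Eq.~(\ref{levels}). This gives
\begin{equation}
\begin{array}{c|cccccc}
 & u & v_1 & v_2 & v_4 & v_3 & u'\\
\hline
h & 0 & 6 & 12 & 18 & 24 & 30\\
c & 0 & 1 & 2 & 2 & 1 & 0
\end{array}
\end{equation}
Since $0\le h(y)\le30$, a difference of 24 requires
$h(y)\in\{0,6,24,30\}$.

If $h(y)$ is 0 or 30, then $y$ is an average of cluster vertices and has
level 0. Its partner would be $v_3$ or $v_1$, which have level 1.
If $h(y)$ is 6 or 24, then $y$ is the average of one of the pairs
$(v_1,v_1)$, $(u,v_2)$, $(v_3,v_3)$, $(u',v_4)$, and has level 1. Its partner
would be $u'$ or $u$, which have level 0. In neither case do the levels
agree. This excludes the orders 27 and 54, and completes the proof of
Table~\ref{tab:list}.

\begin{thebibliography}{99}

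\bibitem{FS}
P.~M.~Ferreira and J.~P.~Silva,
Phys.\ Rev.\ D \textbf{78}, 116007 (2008).

\bibitem{IKV}
I.~P.~Ivanov, V.~Keus, and E.~Vdovin,
J.\ Phys.\ A \textbf{45}, 215201 (2012), arXiv:1112.1660.

\bibitem{PRS}
B.~Petersen, M.~Ratz, and R.~Schieren,
JHEP \textbf{08}, 111 (2009).

\bibitem{IN}
I.~P.~Ivanov and C.~C.~Nishi,
JHEP \textbf{11}, 069 (2013), arXiv:1309.3682.

\bibitem{IKV2}
I.~P.~Ivanov, V.~Keus, and E.~Vdovin, arXiv:1205.2792, section 5.

\bibitem{IV}
I.~P.~Ivanov and E.~Vdovin,
Eur.\ Phys.\ J.\ C \textbf{73}, 2309 (2013), arXiv:1210.6553.

\bibitem{VI}
I.~de Medeiros Varzielas and I.~P.~Ivanov,
Phys.\ Rev.\ D \textbf{100}, 015008 (2019).

\bibitem{SI}
J.~Shao and I.~P.~Ivanov,
JHEP \textbf{10}, 070 (2023), arXiv:2305.05207.

\bibitem{VK}
I.~de Medeiros Varzielas and A.~Kun\v{c}inas, arXiv:2608.05304, section 4.2.

\bibitem{Schinzel}
A.~Schinzel, Colloq.\ Math.\ \textbf{38}, 319 (1978).

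\bibitem{Lev}
V.~F.~Lev, Combinatorica \textbf{28}, 491 (2008).

\bibitem{MVYK}
Y.~Morenko, A.~Vinel, Z.~Yu, and P.~Krokhmal,
Eur.\ J.\ Oper.\ Res.\ \textbf{231}, 784 (2013).

\bibitem{Wang}
J.~Wang, arXiv:2206.05924, Algorithm 1.

\end{thebibliography}

\end{document}
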